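\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Dilations and Hardy-Sobolev-Morrey inequalities]{Dilations and a short proof of the higher order Hardy-Sobolev-Morrey inequalities on $\R^{N}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Rabier asserts that if $\nabla^{k}u$ grows slower than $|x|^{s}$ in the $L^{p}$ sense and $s\notin\{-k,\dots,-1\}$, then, after a polynomial is subtracted from $u$, the derivatives of order $k-j$ grow slower than $|x|^{s+j}$ in the $L^{q}$ sense for all $q$ in the Sobolev range. This paper gives a short proof of the complete theorem. It rests on one observation: when $k=1$ and $t^{s+1}\to0$, the same factor $t^{s+1}$ makes the dilates $u(tx)$ converge and makes their gradients tend to $0$, so that the limit is constant. The Poincar\'{e} inequality is needed on one ball only, and the Sobolev embedding is applied once, at the end.
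\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Function spaces written without a domain are spaces on $\R^{N}$. If $u$ is smooth and $|\nabla u(x)|\leq|x|^{s}$, integration along a ray gives $|u(bx)-u(ax)|\leq|x|^{s+1}\int_{a}^{b}t^{s}dt$ for $0<a<b$. The integral converges at $0$ when $s>-1$ and at $\infty$ when $s<-1$. This is why, up to an additive constant, a function grows by only one power of $|x|$ more than its gradient.

Rabier \cite{Ra17} extended this principle to derivatives of any order and to growth measured by the spaces $L_{s}^{q}$ with norms
\begin{equation*}
\|u\|_{L_{s}^{q}}:=\|(1+|x|)^{-s-N/q}u\|_{q},\qquad s\in\R,\quad 1\leq q\leq\infty.
\end{equation*}
For $j\in\mathbb{N}$ and $1\leq p<\infty$, the relevant exponents $q$ form the interval
\begin{equation*}
I_{j,p}:=
\begin{cases}
[p,Np/(N-jp)] & \text{if } jp<N,\\
[p,\infty) & \text{if } jp=N>1,\\
[p,\infty] & \text{if } jp>N \text{ or } p=N=j=1.
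\end{cases}
\end{equation*}
His main result, restated in full as Theorem \ref{main} below, concerns a distribution $u$ about which it is known only that $\nabla^{k}u\in L_{s}^{p}$. If $s\notin\{-k,\dots,-1\}$, and $N>1$ in case $s<-1$, it provides a polynomial $\pi_{u}$ of degree less than $k$ with
\begin{equation*}
\|\nabla^{k-j}(u-\pi_{u})\|_{L_{s+j}^{q}}\leq C\|\nabla^{k}u\|_{L_{s}^{p}},\qquad 1\leq j\leq k,\quad q\in I_{j,p}.
\end{equation*}
As explained in \cite{Ra17}, the inequalities of Hardy, Sobolev and Morrey all follow from the case $k=1$, $s=-N/p$.

In \cite{Ra17}, the ranges $s>-1$ and $s<-1$ have separate proofs, based on two-weight Hardy inequalities on the half-line and on mollification in weighted spaces. The first range also uses traces. The second uses limits along almost every ray, which are shown to coincide by the Poincar\'{e} inequality on the sphere. Exponents $q>p$ are reached by radial symmetrization and an inequality of Caffarelli-Kohn-Nirenberg type.

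We know of no other proof of the full statement. For functions already known to lie in a weighted Sobolev space, inequalities modulo polynomials with $1<p=q<\infty$ appear in Amrouche, Girault and Giroire \cite{AmGiGi94}. The closest elementary method is that of Nguyen and Squassina \cite{NgSq19}, who treat first order inequalities under support conditions. They apply a Poincar\'{e} inequality on every dyadic annulus, compare the means on consecutive annuli and sum the resulting recursion. That method could be adapted to the present setting, but none of these three steps is needed below.

Our proof follows the opening paragraph. With pure power weights, the estimate along rays holds just as well in $L^{p}$ norm. It shows that the dilates of a function converge, and scaling shows that the limit has zero gradient (Lemma \ref{dilation}). This produces the constant and the inequality together, for both signs of $s+1$. A cutoff replaces $|x|$ by $1+|x|$ (Theorem \ref{first}). The result is iterated with $q=p$ fixed, and the exponent is raised only afterwards (Lemma \ref{embedding}).

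The individual tools are old. Deriving Hardy's inequality by integrating over dilations is classical; see \cite[Chapter IX]{HaLiPo52} and, for the operator $x\cdot\nabla$ on $\R^{N}$, \cite{BaEvHuLe08} and \cite{OzSa09}. In those works the function is assumed to vanish in some sense at one end of the rays, whereas here a limit must be found and identified. Lemma \ref{embedding} and its proof are essentially those of Bartnik \cite[Theorem 1.2]{Ba86}. Building $\pi_{u}$ from the top degree down is taken from \cite{Ra17}. No result of these works is assumed.

Apart from basic calculus of distributions and Minkowski's integral inequality, we use three unweighted textbook facts.
\begin{itemize}
\item[(A)] A distribution whose gradient is in $L_{loc}^{p}$ belongs to $W_{loc}^{1,p}$ (\cite[Section 1.1.2]{Ma11}).
\item[(B)] If $B$ is a ball and $u\in W^{1,p}(B)$ has mean $m$, then $\|u-m\|_{p,B}\leq C\|\nabla u\|_{p,B}$ (\cite[Section 5.8.1]{Ev10}).
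\item[(C)] If $\Omega$ is a ball or an annulus and $q\in I_{j,p}$, then $W^{j,p}(\Omega)\hookrightarrow L^{q}(\Omega)$. If $\infty\in I_{j,p}$, the functions of $W^{j,p}(\Omega)$ are continuous (\cite[Theorem 4.12]{AdFo03}).
\end{itemize}

In all that follows, $1\leq p<\infty$, and $C$ stands for various constants that depend only on $N$ and on the orders and exponents involved. We write $B_{R}:=\{|x|<R\}$, and $\mathcal{P}_{d}$ for the polynomials of degree at most $d$, with $\mathcal{P}_{-1}=\{0\}$. The norms $\|\cdot\|_{q,\Omega}$ and $\|\cdot\|_{L_{s}^{q}(\Omega)}$ are those of $L^{q}$ and $L_{s}^{q}$ restricted to $\Omega$. Norms of vector or tensor fields are the norms of their Euclidean length.

\section{First order inequalities when $q=p$}\label{firstorder}

Set $[f]_{s}:=\|\,|x|^{-s-N/p}f\|_{p}$ and $f_{t}(x):=f(tx)$ for $t>0$. A change of variable gives
\begin{equation}\label{scale}
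[f_{t}]_{s}=t^{s}[f]_{s}\qquad\text{and}\qquad[\nabla(f_{t})]_{s}=t^{s+1}[\nabla f]_{s}.
\end{equation}

\begin{lemma}\label{dilation}
Let $s\neq-1$ and let $w\in W_{loc}^{1,p}$ satisfy $[\nabla w]_{s}<\infty$. Let $t\to0$ if $s>-1$ and $t\to\infty$ if $s<-1$. Then $w_{t}$ converges in $L_{loc}^{1}(\R^{N}\setminus\{0\})$ to a locally constant function $h$ on $\R^{N}\setminus\{0\}$, and
\begin{equation}\label{hardy}
[w-h]_{s+1}\leq|s+1|^{-1}[\nabla w]_{s}.
\end{equation}
\end{lemma}

\begin{proof}
If $0<a<b$, then $w(bx)-w(ax)=\int_{a}^{b}x\cdot(\nabla w)(tx)\,dt$ for a.e. $x$. Indeed, this is clear for smooth $w$, and both sides are continuous maps from $W_{loc}^{1,1}$ to $L_{loc}^{1}$. By Minkowski's inequality and (\ref{scale}),
\begin{equation}\label{cauchy}
[w_{b}-w_{a}]_{s+1}\leq\int_{a}^{b}[(\nabla w)_{t}]_{s}\,dt=\frac{b^{s+1}-a^{s+1}}{s+1}\,[\nabla w]_{s}.
\end{equation}
In both cases of the lemma, $t^{s+1}\to0$. Hence $w-w_{t}$ is Cauchy in the Banach space $\{f:[f]_{s+1}<\infty\}$. Write its limit as $w-h$. Then (\ref{cauchy}) with $\{a,b\}=\{1,t\}$ gives (\ref{hardy}). Moreover, $[\nabla(w_{t})]_{s}\to0$ by (\ref{scale}). Thus $w_{t}\to h$ and $\nabla(w_{t})\to0$ in $L_{loc}^{1}(\R^{N}\setminus\{0\})$, and so $\nabla h=0$ on $\R^{N}\setminus\{0\}$.
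\end{proof}

\begin{theorem}\label{first}
Let $s\neq-1$, with $N>1$ if $s<-1$. To each $u\in\mathcal{D}'$ with $\nabla u\in L_{s}^{p}$ corresponds a constant $c_{u}$, which depends on $(s,p)$ only through the sign of $s+1$, such that
\begin{equation}\label{firstineq}
\|u-c_{u}\|_{L_{s+1}^{p}}\leq C\|\nabla u\|_{L_{s}^{p}}.
\end{equation}
\end{theorem}

\begin{proof}
By (A), $u\in W_{loc}^{1,p}$. Let $M:=\|\nabla u\|_{L_{s}^{p}}$ and let $m$ be the mean of $u$ on $B_{2}$, so that $\|u-m\|_{p,B_{2}}\leq CM$ by (B). Fix a smooth $\chi$ equal to $0$ on $B_{1}$ and to $1$ outside $B_{2}$, and put $w:=\chi(u-m)$. Since $\nabla w=\chi\nabla u+(u-m)\nabla\chi$ and since $|x|$ and $1+|x|$ are comparable outside $B_{1/2}$, we have $[\nabla w]_{s}\leq CM$.

Lemma \ref{dilation} gives $h=\lim w_{t}$ with $[w-h]_{s+1}\leq CM$. This $h$ is a constant: if $s>-1$, then $h=0$ because $w_{t}=0$ on $B_{1/t}$, and if $s<-1$, then $\R^{N}\setminus\{0\}$ is connected. Define $c_{u}:=m+h$, which involves only $u$ and the sign of $s+1$. Then
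\begin{equation*}
u-c_{u}=(1-\chi)(u-m)+(w-h).
\end{equation*}
The first term vanishes outside $B_{2}$, so its $L_{s+1}^{p}$ norm is at most $CM$. The second is constant on $B_{1}$, so its norm on $B_{1/2}$ is a fixed multiple of its norm on $B_{1}\setminus B_{1/2}$. Therefore
\begin{equation*}
\|w-h\|_{L_{s+1}^{p}}\leq C\|w-h\|_{L_{s+1}^{p}(\R^{N}\setminus B_{1/2})}\leq C[w-h]_{s+1}\leq CM.\qedhere
\end{equation*}
\end{proof}

\begin{remark}\label{choices}
If $s<-1$, the proof gives $c_{u}=\lim_{t\to\infty}u_{t}$. If $s>-1$, it gives the mean of $u$ on $B_{2}$. In the latter case, the other choices offered in \cite{Ra17} are admissible too. Let $c$ be the mean of $u$ on a fixed ball $B$ or, if $p>N$, its value at the center of $B$. Then $|c-c_{u}|\leq C_{B}\|u-c_{u}\|_{W^{1,p}(B)}\leq C_{B}'M$, and $1\in L_{s+1}^{p}$. So (\ref{firstineq}) holds with $c$ in place of $c_{u}$ and a constant that also depends on $B$.
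\end{remark}

\section{The inequalities of arbitrary order}\label{general}

The next lemma accounts for all the exponents $q>p$ and for the pointwise behavior at infinity.

\begin{lemma}\label{embedding}
Let $\sigma\in\R$, $j\in\mathbb{N}$ and $q\in I_{j,p}$. If $\nabla^{i}f\in L_{\sigma-i}^{p}$ for $0\leq i\leq j$, then
\begin{equation*}
\|f\|_{L_{\sigma}^{q}}\leq C\sum_{i=0}^{j}\|\nabla^{i}f\|_{L_{\sigma-i}^{p}}.
\end{equation*}
If $\infty\in I_{j,p}$, then $f$ is continuous and $|x|^{-\sigma}f(x)\to0$ as $|x|\to\infty$.
\end{lemma}

\begin{proof}
Let $A:=\{1/2<|x|<1\}$. Up to a null set, $\R^{N}$ is the disjoint union of $\Omega_{0}:=B_{1}$ and of the annuli $\Omega_{n}:=2^{n}A$, $n\geq1$. For $n\geq1$ and $1\leq r\leq\infty$, the function $g(x):=2^{-n\sigma}f(2^{n}x)$ satisfies
\begin{equation*}
\|\nabla^{i}g\|_{r,A}=2^{-n(\sigma-i+N/r)}\|\nabla^{i}f\|_{r,\Omega_{n}},
\end{equation*}
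which is comparable to $\|\nabla^{i}f\|_{L_{\sigma-i}^{r}(\Omega_{n})}$, uniformly in $n$. Applying (C) to $g$ on $A$, and to $f$ on $\Omega_{0}$, we get
\begin{equation}\label{local}
\|f\|_{L_{\sigma}^{q}(\Omega_{n})}\leq Ca_{n},\qquad\text{where } a_{n}:=\sum_{i=0}^{j}\|\nabla^{i}f\|_{L_{\sigma-i}^{p}(\Omega_{n})},
\end{equation}
with $C$ independent of $n\geq0$. Since $q\geq p$,
\begin{equation*}
\|f\|_{L_{\sigma}^{q}}\leq C\|(a_{n})\|_{\ell^{q}}\leq C\|(a_{n})\|_{\ell^{p}}\leq C\sum_{i=0}^{j}\|\nabla^{i}f\|_{L_{\sigma-i}^{p}}.
\end{equation*}
If $\infty\in I_{j,p}$, then $f$ is continuous on every ball by (C). Also, $a_{n}\to0$ because $p<\infty$, so (\ref{local}) with $q=\infty$ gives the limit.
\end{proof}

We can now prove the main theorem of \cite{Ra17}.

\begin{theorem}\label{main}
Let $k\in\mathbb{N}$, $1\leq p<\infty$ and $s\in\R\setminus\{-k,\dots,-1\}$, with $N>1$ if $s<-1$. To each $u\in\mathcal{D}'$ with $\nabla^{k}u\in L_{s}^{p}$ corresponds $\pi_{u}\in\mathcal{P}_{k-1}$ with the following properties.
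\begin{itemize}
\item[(i)] For $1\leq j\leq k$ and $q\in I_{j,p}$, one has $\nabla^{k-j}(u-\pi_{u})\in L_{s+j}^{q}$ and, with $C$ independent of $u$,
\begin{equation}\label{mainineq}
\|\nabla^{k-j}(u-\pi_{u})\|_{L_{s+j}^{q}}\leq C\|\nabla^{k}u\|_{L_{s}^{p}}.
\end{equation}
\item[(ii)] If $1\leq j\leq k$ and either $p>N/j$ or $p=N=j=1$, then
\begin{equation*}
\lim_{|x|\to\infty}|x|^{-(s+j)}\nabla^{k-j}(u-\pi_{u})(x)=0.
\end{equation*}
When $s>-1$, this also holds with $u$ in place of $u-\pi_{u}$.
\item[(iii)] $\pi_{u}$ depends on $(s,p)$ only through the component of $\R\setminus\{-k,\dots,-1\}$ that contains $s$.
\item[(iv)] If $s<-k$, then $\pi_{u}$ is the only polynomial with $u-\pi_{u}\in L_{s+k}^{p}$.
\end{itemize}
\end{theorem}

\begin{proof}
We first construct $\pi_{u}$, by induction on $k\geq0$, so that
\begin{equation}\label{samep}
\|\nabla^{k-j}(u-\pi_{u})\|_{L_{s+j}^{p}}\leq C\|\nabla^{k}u\|_{L_{s}^{p}},\qquad0\leq j\leq k.
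\end{equation}
The case $j=0$ is trivial, and for $k=0$ we take $\pi_{u}=0$. If $k\geq1$, apply Theorem \ref{first} to each $\partial^{\alpha}u$ with $|\alpha|=k-1$ and set
\begin{equation*}
P(x):=\sum_{|\alpha|=k-1}c_{\partial^{\alpha}u}\frac{x^{\alpha}}{\alpha!},\qquad v:=u-P.
\end{equation*}
For these $\alpha$ we have $\partial^{\alpha}v=\partial^{\alpha}u-c_{\partial^{\alpha}u}$, so $\|\nabla^{k-1}v\|_{L_{s+1}^{p}}\leq C\|\nabla^{k}u\|_{L_{s}^{p}}$. The pair $(k-1,s+1)$ inherits the hypotheses on $(k,s)$. The induction hypothesis therefore gives $\pi_{v}\in\mathcal{P}_{k-2}$, and $\pi_{u}:=P+\pi_{v}$ satisfies (\ref{samep}). Only $u$ and the signs of $s+1,\dots,s+k$ enter this construction, which proves (iii).

Next, let $1\leq j\leq k$ and let $f$ be a component of $\nabla^{k-j}(u-\pi_{u})$. By (\ref{samep}), $\|\nabla^{i}f\|_{L_{s+j-i}^{p}}\leq C\|\nabla^{k}u\|_{L_{s}^{p}}$ for $0\leq i\leq j$. Lemma \ref{embedding} with $\sigma=s+j$ now gives (i) and the limit in (ii). If $s>-1$, then $\nabla^{k-j}\pi_{u}$ has degree at most $j-1<s+j$, so it can be dropped from that limit.

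Finally, a nonzero polynomial is eventually bounded away from $0$ along almost every ray from the origin, while $\int_{1}^{\infty}r^{-(s+k)p-1}dr=\infty$ if $s<-k$. In that case $0$ is the only polynomial in $L_{s+k}^{p}$, and (iv) follows.
\end{proof}

\begin{remark}\label{endpoint}
The condition $q\in I_{j,p}$ was used only to invoke (C). Since $W^{N,1}(\Omega)$ also embeds in the bounded continuous functions on $\Omega$ (\cite[Theorem 4.12]{AdFo03}), both (\ref{mainineq}) with $q=\infty$ and part (ii) remain true when $p=1$ and $j=N\leq k$. For $N>1$, this endpoint is not included in the statement in \cite{Ra17}.
\end{remark}

\end{document}
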